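\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}

\title{The Identifiability Threshold for Group-Based Phylogenetic Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A phylogenetic mixture can only be used to infer its component trees if its distributions determine them. For group-based mixtures of arbitrary trees this was known for two components, and for three under the Jukes-Cantor model. In this paper we prove generic identifiability for any number of components. For the CFN and K3P models on $n \geq 80$ leaves, we show that the parameters of an $r$-tree mixture are generically identifiable if and only if $r < 2^{n-1}/(2n-2)$ and $r < 4^{n-1}/(6n-8)$ respectively. For every $n$ we prove identifiability up to within $O(n)$ of these bounds. For the JC and K2P models on sufficiently many leaves, we decide identifiability for all but one value of $r$.
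\end{abstract}

\maketitle

\section{Introduction}

The parameters of a statistical model are generically identifiable when almost every distribution in the model comes from just one choice of them. In a phylogenetic mixture model, the sites of an alignment fall into $r$ hidden classes, and each class evolves on its own tree. The basic question is how large $r$ can be before the trees can no longer be recovered.

When nothing is assumed about the trees, answers have been limited to very small $r$. Allman, Petrovi\'c, Rhodes, and Sullivant \cite{APRS} treated 2-tree mixtures under the Jukes-Cantor (JC) and Kimura 2-parameter (K2P) models, and Long and Sullivant \cite{LS} treated 3-tree JC mixtures. Hollering and Sullivant \cite{HS} used algebraic matroids to prove identifiability of the trees in 2-tree mixtures under the Cavender-Farris-Neyman (CFN) model with $n \geq 6$ leaves, and under the Kimura 3-parameter (K3P) model with $n \geq 4$ leaves. These proofs reduce to finitely many cases that are checked by computer. The results of \cite{RS} and \cite{KS} allow exponentially many classes, but need all the trees to share a deep tripartition, while \cite{MR} needs the trees to be labelled independently at random. For arbitrary trees, it was shown in \cite{Banos} that the mixture has the expected dimension when $n \geq 2r+5$, and identifiability for general $r$ was left open.

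Our goal is to show that the only obstruction on large trees is the parameter count, which was considered in \cite{CFK}. Let $d$ be the number of parameters in one class, including its mixing weight, and let $N$ be the dimension of the linear span of the model on one tree. Their values are as follows, with $F_m$ the $m$th Fibonacci number. The last column is the number of leaves from which our sharpest result applies.
\[
\begin{array}{l|c|c|c}
 & d & N & n_0 \\ \hline
\text{CFN} & 2n-2 & 2^{n-1} & 80 \\
\text{K3P} & 6n-8 & 4^{n-1} & 80 \\
\text{JC} & 2n-2 & F_{2n-1} & 25000 \\
\text{K2P} & 4n-5 & \frac14\big((2+\sqrt2)^n + (2-\sqrt2)^n\big) & 25000
\end{array}
\]
Our main result, Theorem \ref{thm:main}, states that if $n \geq n_0$ and $rd < N$, then the trees, the mixing weights, and the component distributions are all generically identifiable. For CFN and K3P the trees are not identifiable once $rd \geq N$, so the threshold is exact. For these two models we also prove identifiability for every $n$ when $r \leq N/d - 4d$.

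The proofs build on several ideas from the study of secant varieties. We use the stationarity argument of \AA dlandsvik \cite{Adl} and Nenashev \cite{Nen}, as developed by Blomenhofer and Casarotti \cite{BC1,BC2}. For an invariant variety in an irreducible representation, it gives the expected secant dimension when $r \leq N/d - d$, and \cite{MM} converts such bounds into uniqueness of decompositions. In our setting all $r$ varieties may be different, they must be compared with the varieties of all other trees, and the JC and K2P models lack the required symmetry. Stationarity also leaves a range of $r$ undecided. For Segre-Veronese varieties this range was handled in \cite{ABGO} by the Horace method. We instead use toric degenerations, as in \cite{Draisma}, to make a few tangent spaces flexible, and adjust them at the end with a theorem of Lov\'asz on matroids. This step is modelled on the absorption method in combinatorics \cite{RRS}.

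Section \ref{sec:prelim} contains background on the models and on matroids. In Section \ref{sec:cert} we give a certificate for identifiability in terms of tangent spaces. We use it in Section \ref{sec:all} to prove the bound that holds for every $n$, and in Section \ref{sec:exact} to find the exact threshold. None of the proofs uses a computer.

\section{Preliminaries}\label{sec:prelim}

In this section we describe the models, define identifiability, and record two theorems from matroid theory. All trees are unrooted and binary with leaf set $[n]$.

\subsection{Group-Based Models in Fourier Coordinates}

Each model is given by a group $G$ and a subgroup $\Gamma \subseteq \mathrm{Aut}(G)$. For CFN we have $G = \zz_2$. For the other models $G = \zz_2 \times \zz_2 = \{0,h_1,h_2,h_3\}$, and $\Gamma$ is trivial for K3P, is generated by the swap of $h_2$ and $h_3$ for K2P, and is all of $\mathrm{Aut}(G)$ for JC. The $\Gamma$-orbit $[h]$ is called the \emph{label} of $h$, and $l$ denotes the number of labels.

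The Fourier coordinates are indexed by the group of \emph{flows}
\[
A = \{ g \in G^n : g_1 + \cdots + g_n = 0\}.
\]
We view $\cc^A$ as the algebra of functions on $A$. If an edge $e$ of a tree $T$ induces the split $I|I^c$, put $g_e = \sum_{i \in I} g_i$. Let $X_T$ be the set of functions
\[
q(g) = \prod_{e \in E(T)} a^e_{[g_e]}
\]
in which all the parameters $a^e_x$ are nonzero complex numbers. Its closure $V_T$ is the affine cone over the variety of the model on $T$ \cite{ES,SS}.

Let $L_T \subseteq \cc^A$ be the space of functions $\sum_e \varphi_e([g_e])$. Then $X_T = \exp(L_T)$ is a torus, and the tangent space to $V_T$ at $q \in X_T$ is $qL_T$. Let $A_T$ be the set of edge labelings $([g_e])_e$ that come from flows. Different labelings give different monomials in the parameters, so the linear span $U_T$ of $V_T$ is identified with $\cc^{A_T}$. We put $d = \dim L_T$ and $N = |A_T|$.

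We call two edges \emph{near} if they are equal, adjacent, or joined by a third edge, and \emph{far} otherwise. An edge is near at most $13$ edges.

\begin{lemma}\label{lem:char}
Let $\chi_e$, for $e \in E(T)$, be characters of $G$ such that $\prod_e \chi_e(g_e) = 1$ for all $g \in A$. If the set $F = \{e : \chi_e \neq 1\}$ is nonempty, then $|F| \geq 3$. If $|F| = 3$ its edges share a vertex, and if $|F| = 4$ they are pairwise near.
\end{lemma}

\begin{proof}
Evaluating at flows supported on two leaves shows that the product of the $\chi_e$ along any path between leaves is trivial. Fix a leaf, and color each vertex by the product along the path from that leaf. Then every leaf has the trivial color, and $F$ is the set of edges whose ends have different colors. Consider the subgraph induced by the vertices of nontrivial color. A component with $w$ vertices has $w+2$ boundary edges, all in $F$, and different components have disjoint boundaries. So if $|F| \leq 4$, the subgraph is a single vertex or a single edge, and $F$ is its boundary.
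\end{proof}

It follows that the \emph{edge characters} $g \mapsto \chi(g_e)$ with $\chi \neq 1$ are distinct nontrivial characters of $A$. Hence $L_T$ has a basis consisting of $1$ and the functions $b_{e,\omega} = \sum_{\chi \in \omega} \chi(g_e)$, where $\omega$ runs over the $l-1$ orbits of $\Gamma$ on the nontrivial characters of $G$. This gives $d = 1 + (l-1)(2n-3)$. An edge character determines its split, so $L_T$ determines $T$, and $V_S \neq V_T$ when $S \neq T$.

For CFN and K3P we have $A_T = A$. In general, a labeling belongs to $A_T$ exactly when the three labels at each internal vertex have representatives with sum zero. This is because representatives can be matched across an edge by applying an element of $\Gamma$ on one side. Root $T$ at a leaf and take an edge with $m$ leaves below it. Let $N_x$ count the labelings of this edge and the edges below it in which the top edge has label $x$. Induction on $m$ gives
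\begin{equation}\label{eq:count}
\begin{aligned}
\text{JC:}&\quad N_{[0]} = F_{2m-1}, \quad N_{[h_1]} = F_{2m}, \\
\text{K2P:}&\quad N_{[0]} = N_{[h_1]}, \quad 2N_{[0]} \pm \sqrt2\, N_{[h_2]} = (2 \pm \sqrt2)^m.
\end{aligned}
\end{equation}
Summing over $x$ with $m = n-1$ gives the values of $N$ in the introduction. Note also that $N_x \leq 2N_y$ for all labels $x$ and $y$.

\subsection{Generic Identifiability of Mixtures}

For a list of trees $\bT = (T_1,\ldots,T_r)$, the cone over the mixture model is the join $V_\bT = \overline{V_{T_1} + \cdots + V_{T_r}}$. It is irreducible, and its dimension is the generic dimension of $\sum_i q_i L_{T_i}$ for $q_i \in X_{T_i}$.

\begin{defn}\label{def:id}
The \emph{tree parameters} of $r$-tree mixtures are \emph{generically identifiable} if
\[
\dim(V_\bT \cap V_\bS) < \min(\dim V_\bT, \dim V_\bS)
\]
whenever $\bT$ and $\bS$ are different multisets of $r$ trees. We say that \emph{all parameters are generically identifiable} if the following holds for every $\bT$ and generic $q_i \in X_{T_i}$. Whenever
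\[
q_1 + \cdots + q_r = y_1 + \cdots + y_{r'}
\]
with $r' \leq r$ and $y_j \in V_{S_j}$ for some trees $S_j$, we have $r' = r$ and, after reordering, $y_i = q_i$ and $S_i = T_i$.
\end{defn}

The first notion is the one used in \cite{HS}. It says that no join is contained in another, so it follows from the second. The point $q_i$ is the $i$th component distribution multiplied by its weight $q_i(0)$. Thus the second notion also recovers the weights and the components, and then the transition matrices are determined as they are for a single tree \cite{Chang}. The stochastic parameters are Zariski dense up to a common scalar, so the exceptions among them have measure zero.

\subsection{Independent Transversals}

We will need two ways to choose independent vectors from a family of subspaces.

\begin{thm}\label{thm:matroid}
Let $W_1,\ldots,W_s$ be subspaces of a finite dimensional complex vector space $W$, and put $\rho(I) = \dim \sum_{j \in I} W_j$.
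\begin{enumerate}
\item \textup{(Rado \cite{Rado})} If $\rho(I) \geq |I|$ for all $I \subseteq [s]$, then there are linearly independent vectors $z_j \in W_j$.
\item \textup{(Lov\'asz \cite{Lov})} If each $W_j$ has dimension two and $\rho(I) \geq |I|+1$ for all nonempty $I \subseteq [s]$, then for generic $f \in W^*$ the lines $W_j \cap \ker f$ are linearly independent.
\end{enumerate}
\end{thm}

Part (2) is a case of the Dilworth truncation formula. That formula says that $\dim \sum_j (W_j \cap \ker f)$ is the minimum of $\sum_t (\rho(I_t) - 1)$ over all partitions $\{I_t\}$ of $[s]$. See \cite{RW} for a proof that it holds for generic $f$.

\section{Certifying Generic Identifiability With Tangent Spaces}\label{sec:cert}

In this section we reduce identifiability to a problem in linear algebra and develop tools for solving it. A \emph{limit tangent space} of $V_T$ is a point in the closure of $\{qL_T : q \in X_T\}$ in the Grassmannian.

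\begin{defn}
A \emph{certificate} for the list $\bT$ consists of limit tangent spaces $Z_i$ of $V_{T_i}$, for $2 \leq i \leq r$, such that the sum $H = L_{T_1} + Z_2 + \cdots + Z_r$ is direct and every $u \in L_{T_1}$ with $uL_{T_1} \subseteq H$ is constant.
\end{defn}

The next proposition adapts the tangential contact criterion of \cite{CO} so that it also compares different lists of trees.

\begin{prop}\label{prop:cert}
If every list of $r$ trees has a certificate, then every $V_\bT$ has dimension $rd$ and all parameters of $r$-tree mixtures are generically identifiable.
\end{prop}

\begin{proof}
The conditions on a certificate are open, and any tree can be placed first in the list. So for each $\bT$ there is a dense open set $\Omega_\bT \subseteq \prod_i X_{T_i}$ on which $H = \sum_i q_iL_{T_i}$ is direct and, for every $i$, only constants $u \in L_{T_i}$ satisfy $q_iuL_{T_i} \subseteq H$. In particular $\dim V_\bT = rd$.

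Let $\bS$ be a list of $r' \leq r$ trees. If $V_\bT \not\subseteq V_\bS$, then a generic point of $V_\bT$ has no decomposition of type $\bS$. Otherwise, comparing dimensions gives $r' = r$ and $V_\bT = V_\bS$. The complement of $\Omega_\bS$ in $\prod_j V_{S_j}$ has dimension less than $rd$. Hence for generic $q \in \Omega_\bT$, the point $p = \sum_i q_i$ is a smooth point of $V_\bT$ and every decomposition $p = \sum_j y_j$ of type $\bS$ lies in $\Omega_\bS$. The two addition maps are then local analytic charts of $V_\bT$ at $p$, so $y$ is locally an analytic function of $q$.

In the chart $(u_i) \mapsto \sum_i q_i \exp(u_i)$, the second fundamental form of $V_\bT$ at $p$ is
\[
(u,v) \mapsto \sum_i q_iu_iv_i \pmod H .
\]
Its kernel, as a subspace of $H$, is $\Pi = \langle q_1,\ldots,q_r\rangle$. The kernel does not depend on the chart, so also $\Pi = \langle y_1,\ldots,y_r \rangle$. This holds at all nearby points, so $y_j = \sum_i c_{ji}q_i$ with the $c_{ji}$ analytic in $q$. Differentiating in the direction $(u_i)$ gives
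\[
\sum_i c_{ji}q_iu_i \in y_jL_{S_j} + \Pi .
\]
Modulo $\Pi$, the right side has dimension at most $d-1$. As $(u_i)$ varies, the left side fills a space of dimension $(d-1)\,|\{i : c_{ji} \neq 0\}|$ modulo $\Pi$. So each $y_j$ is a multiple of a single $q_i$. Both families are linearly independent and have sum $p$, so $y_i = q_i$ after reordering. Finally, a generic point of $V_{T_i}$ lies on no other $V_S$, and so $S_i = T_i$.
\end{proof}

The following lemma will supply the second condition on a certificate. We write $L_T^2$ for the span of all products of two elements of $L_T$. It contains $L_T$ and has dimension at most $d^2$.

\begin{lemma}\label{lem:hess}
Let $n \geq 15$. For a generic linear form $f$ on $L_T^2/L_T$, the bilinear form $(u,v) \mapsto f(uv)$ is nondegenerate on $L_T/\langle 1\rangle$.
\end{lemma}

\begin{proof}
It is enough to find one such $f$. Each of the $2n-3 \geq 27$ edges is far from at least half of the edges. By Dirac's theorem on Hamiltonian cycles, the edges can be ordered cyclically as $e_1,\ldots,e_{2n-3}$ with consecutive edges far apart.

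If $e$ and $e'$ are far, then a product of edge characters $\chi(g_e)\chi'(g_{e'})$ cannot be written in any other way as a product of at most two edge characters. Indeed, a second expression would give a nontrivial relation on at most four edges. By Lemma \ref{lem:char} this relation cannot involve both $e$ and $e'$. So one of them cancels, which leaves a relation on at most two edges, and this is impossible.

Choose $\chi_\omega \in \omega$ for each orbit $\omega$. Let $f(u)$ be the sum, over all $t$ and $\omega$, of the coefficient of $\chi_\omega(g_{e_t})\chi_\omega(g_{e_{t+1}})$ in the expansion of $u$ in characters of $A$. Then $f$ vanishes on $L_T$. Moreover $f(b_{e,\omega}b_{e',\omega'})$ is $1$ if $\omega = \omega'$ and $e,e'$ are consecutive, and is $0$ otherwise. The matrix of the form is therefore a direct sum of adjacency matrices of odd cycles, and each of these has determinant $2$.
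\end{proof}

We now turn to the first condition. The \emph{support} and the \emph{zero set} of a subspace of $U_T = \cc^{A_T}$ are complementary subsets of $A_T$, the latter consisting of the points where all its elements vanish.

\begin{lemma}\label{lem:degen}
Let $P \subseteq U_T$ and $M \subseteq \cc^A$ be subspaces with $\dim(qP \cap M) \geq k$ for generic $q \in X_T$. Then $P$ has a $k$-dimensional subspace whose support has at most $\dim M$ elements.
\end{lemma}

\begin{proof}
We may replace $M$ by $M \cap U_T$. By semicontinuity, $\dim(P \cap q^{-1}M) \geq k$ for every $q \in X_T$. Let $q$ run along a one-parameter subgroup with distinct weights on $A_T$. Then $q^{-1}M$ tends to a coordinate subspace of dimension $\dim M$, and this limit meets $P$ in dimension at least $k$.
\end{proof}

The first half of the next proof is the stationarity argument of \cite{Adl,Nen,BC1}. The dimension count in the second half takes the place of the irreducible group action used in \cite{BC1}.

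\begin{prop}\label{prop:stat}
Let $E \subseteq \cc^A$ be a subspace and $T_1,\ldots,T_m$ be trees. Suppose that $E + \sum_i q_iL_{T_i}$ is not a direct sum for generic $q_i \in X_{T_i}$. Then for some tree $S$ there is a subspace of $L_S$ of dimension $k \geq 1$ whose zero set $B$ satisfies
\[
N - |B| < \dim E + (m+d)k .
\]
\end{prop}

\begin{proof}
For any list $\bT'$ of trees, put $H(q) = E + \sum_i q_iL_{T'_i}$. Let $k(\bT')$ be the maximum, over all trees $S$, of $\dim(yL_S \cap H(q))$ for generic $q$ and generic $y \in X_S$. By hypothesis, some list of fewer than $m$ trees has $k(\bT') \geq 1$. Append trees to this list, one at a time, for as long as doing so increases $k(\bT')$. Since $k(\bT') \leq d$, we end with a list $\bT'$ of length $m' < m+d$ such that appending any one tree leaves $k = k(\bT')$ unchanged. Let $S$ attain the maximum, and put $K(q,y) = yL_S \cap H(q)$.

Let $q'$ be obtained from $q$ by replacing $q_i$ with a new generic point $q_i'$. The space $yL_S \cap (H(q) + q_i'L_{T'_i})$ has dimension at most $k$, and it contains the $k$-dimensional spaces $K(q,y)$ and $K(q',y)$. These are therefore equal. So the rational map $K$ is constant in each $q_i$, and we may write it as $K(y)$. Let $M$ be the span of the $K(y)$ as $y$ runs over a suitable dense open set. Finitely many of them span $M$, so $M \subseteq H(q)$ for generic $q$.

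Now build up a subspace of $H(q)$ by starting with $M$ and adding the spaces $q_iL_{T'_i}$ in order. The space $M + \sum_{j<i} q_jL_{T'_j}$ lies in $H(q)$ and does not depend on $q_i$. It therefore meets a generic tangent space of $V_{T'_i}$, and in particular $q_iL_{T'_i}$, in dimension at most $k$. Hence
\[
\dim M + m'(d-k) \leq \dim H(q) \leq \dim E + m'd ,
\]
and so $\dim M < \dim E + (m+d)k$. Since $K(y) \subseteq yL_S \cap M$ for generic $y$, Lemma \ref{lem:degen} finishes the proof.
\end{proof}

\section{Identifiability of $r$-tree Mixtures for Generic Group-Based Models}\label{sec:all}

In this section we find certificates for the CFN and K3P models. To apply Proposition \ref{prop:stat} we need to know that zero sets are small. Equivalently, large sets of coordinates should have large rank in the algebraic matroid of $V_T$.

\begin{lemma}\label{lem:avg}
In the CFN and K3P models, the zero set $B$ of a $k$-dimensional subspace of $L_T$ satisfies $|B| \leq (1 - k/d)N$.
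\end{lemma}

\begin{proof}
Choose a set $I \subseteq A$ of size $d$ such that restriction $L_T \to \cc^I$ is an isomorphism. The space $L_T$ is spanned by characters of $A$, so it is invariant under translations, and every translate $I + g$ has the same property. Each translate thus contains at most $d-k$ points of $B$. Averaging over $g$ gives $d|B|/N \leq d-k$.
\end{proof}

\begin{thm}\label{thm:all}
All parameters of $r$-tree CFN and K3P mixtures are generically identifiable whenever $r \leq N/d - 4d$.
\end{thm}

\begin{proof}
The hypothesis forces $n \geq 5$, so $T_1$ contains a path with at least four edges. Let $e_1$ and $e_2$ be the end edges of this path. No edge is equal or adjacent to both. Write $L = L_{T_1}$, let $v_t$ be an edge character of $e_t$, and put $E = L + v_1L + v_2L$.

We claim that $E + \sum_{i \geq 2} q_iL_{T_i}$ is direct for generic $q_i$. If not, Proposition \ref{prop:stat} and Lemma \ref{lem:avg} give
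\[
kN/d < 3d + (r-1+d)k \leq (r+4d)k
\]
for some $k \geq 1$, contrary to the hypothesis.

So $H = L + \sum_{i\geq2} q_iL_{T_i}$ is direct and $H \cap E = L$. If $u \in L$ and $uL \subseteq H$, then $uv_1$ and $uv_2$ lie in $L$. Multiplication by $v_t$ permutes the characters of $A$. By Lemma \ref{lem:char}, every edge character that occurs in $u$ must then belong to an edge equal or adjacent to $e_t$, for both $t = 1$ and $t = 2$. Hence $u$ is constant. We have found a certificate, and Proposition \ref{prop:cert} applies.
\end{proof}

A coordinate projection, used in \cite{HS} for K3P, transfers the statement about trees to the other two models.

\begin{cor}\label{cor:proj}
The tree parameters of $r$-tree JC and K2P mixtures are generically identifiable whenever $r \leq 2^{n-1}/(2n-2) - 8(n-1)$.
\end{cor}

\begin{proof}
Restricting functions to the flows with entries in $\{0,h_1\}$ maps $X_T$ onto the CFN torus of $T$. So a containment between two JC or K2P joins implies the same containment for CFN, where Theorem \ref{thm:all} rules it out.
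\end{proof}

\begin{ex}
Under CFN, Theorem \ref{thm:all} covers $r \leq 5$ on $12$ leaves, $r \leq 74$ on $13$ leaves, and $r \leq 13645$ on $20$ leaves. In the last case the parameters outnumber the coordinates once $r \geq 13798$. Under K3P the theorem covers $r \leq 249$ on $8$ leaves and $r \leq 4833$ on $10$ leaves.
\end{ex}

\section{The Exact Identifiability Threshold}\label{sec:exact}

In this section we treat all four models and assume that $n \geq n_0$. Since $d \leq 6n-8$ and $N \geq 2^{n-1}$, we have
\begin{equation}\label{eq:big}
3d^4 < 2^{\lfloor n/2 \rfloor - 2} \quad \text{and} \quad 3d^4 \leq 2N/d^2 .
\end{equation}
We first show that generic tangent spaces have nearly the expected span modulo any small subspace. We then construct degenerate tangent spaces in which a single vector can be varied. A small reserve of these will remove the remaining error.

\subsection{Tangent Spaces Modulo a Small Subspace}

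We need a version of Lemma \ref{lem:avg} with some room to spare.

\begin{lemma}\label{lem:margin}
Let $K \subseteq L_T$ have dimension $k \geq 1$ and zero set $B$. Then $\beta = |B|/N$ satisfies
\[
\beta \leq (1 - 2/d^2)(1 - k/d).
\]
\end{lemma}

\begin{proof}
We may assume $B \neq \emptyset$, so that $k \leq d-1$.

First consider CFN and K3P, and let $\{i,j\}$ be a cherry of $T$. Suppose that $(g_i,g_j)$ takes all $l^2$ values on $B$. Some slice $\{g_i = h\}$ contains $B$ with density at least $\beta$, and after a translation we may take $h = 0$. Restriction to this slice maps $L_T$ onto the corresponding space for the tree without leaf $i$, which has dimension $d' = d - 2(l-1)$. The kernel is spanned by the functions $\varphi(g_i)$ with $\varphi(0) = 0$ and the functions $\psi(g_i+g_j) - \psi(g_j)$. These depend only on $(g_i,g_j)$, so the kernel meets $K$ trivially. Lemma \ref{lem:avg} now gives
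\[
\beta \leq 1 - k/d' \leq (1 - k/d) - 2/d^2 ,
\]
which is enough.

Suppose instead that $(g_i,g_j)$ misses a value on $B$. Then $B$ has density at least $\beta/(1-l^{-2})$ in some level set of $(g_i,g_j)$, which we may take to be $\{g_i = g_j = 0\}$. Restriction maps $L_T$ onto the space for the tree without $i$ and $j$, which has dimension $d'' = d - 4(l-1)$. The image of $K$ has codimension at most $d-k$ in it. By Lemma \ref{lem:avg},
\[
\beta \leq (1 - l^{-2})\,\frac{d}{d''}\,(1 - k/d).
\]
For $n \geq 80$ we have $(1-l^{-2})\,d/d'' < 0.97 < 1 - 2/d^2$, as required.

Now consider JC and K2P. Root $T$ at a leaf, and reveal a uniformly random element of $A_T$ in steps. Step $0$ reveals the label of the root edge. The later steps visit the internal vertices in a fixed order, parents before children, and reveal the labels of the two outgoing edges. Given the past, a step has at most four allowed outcomes. Their probabilities are proportional to products of at most two of the numbers in \eqref{eq:count}, so each has probability at least $p = 1/16$. Moreover, every label is allowed on a given outgoing edge, whatever the incoming label is.

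Let $L_t$ be the span of the functions of single edges revealed by step $t$, and put $L_{-1} = 0$. Call $t$ a \emph{pivot} if there is some $u_t \in K \cap L_t$ outside $L_{t-1}$. Since $\dim L_t/L_{t-1} \leq 4$, there are at least $k/4$ pivots. For a pivot $t \geq 1$, the function $u_t$ is an element of $L_{t-1}$ plus a function of the two new labels. There is an incoming label $x_t$ for which this last function is not constant on the allowed outcomes, since otherwise $u_t$ would lie in $L_{t-1}$. Call $t$ \emph{active} if its incoming label is $x_t$. If $0$ is a pivot, it is always active. Whether a pivot is active is determined by the past, and at an active pivot we have $u_t \neq 0$ with conditional probability at least $p$.

Each step reveals at most two edges. So we can choose a set $Q$ of at least $k/8$ pivots, no two of which have their incoming edges revealed at the same step. Let $\xi$ be the number of active pivots in $Q$. Every $u_t$ vanishes on $B$, so conditioning on the steps in order gives
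\[
\ee\big[1_B\,(1-p)^{-\xi}\big] \leq 1 .
\]
When its incoming edge is revealed, each pivot in $Q$ becomes active with conditional probability at least $p$. Conditioning in order again gives
\[
\ee\big[(1-p)^{\xi}\big] \leq (1-p^2)^{|Q|}.
\]
By the Cauchy-Schwarz inequality, $\beta^2 \leq (1-p^2)^{k/8}$, and so $\beta \leq \exp(-k/4096)$. This bound is convex in $k$, so we only need to compare it with the claimed one at $k = 1$ and $k = d-1$. As $d \geq 49998$, we have $\exp(-1/4096) < 1 - 2/d$ and $\exp(-(d-1)/4096) < 1/(2d)$, which settles both cases.
\end{proof}

\begin{prop}\label{prop:near}
Let $E \subseteq \cc^A$ have dimension at most $3d^4$, and let $H = E + \sum_{i=1}^m q_iL_{T_i}$ with $q_i \in X_{T_i}$ generic. Put $\nu = \dim E + md$.
\begin{enumerate}
\item If $\nu \leq N - d^2$, then the sum is direct.
\item In all cases, $\dim H \geq \min(\nu, N - d^2 - d)$.
\item If $\nu \geq N + d^3$, then $\dim H \geq N$.
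\end{enumerate}
\end{prop}

\begin{proof}
For (1), the hypothesis says that $m + d \leq (N - \dim E)/d$. If the sum is not direct, then Proposition \ref{prop:stat} gives a zero set with
\[
|B| > (N - \dim E)(1 - k/d) \geq (1 - 2/d^2)(1-k/d)N,
\]
where we used \eqref{eq:big}. This contradicts Lemma \ref{lem:margin}.

Now suppose $\nu > N - d^2$, and let $m_0$ be the largest integer with $\dim E + m_0d \leq N - d^2$. By (1), the space $E$ and the first $m_0$ tangent spaces span more than $N - d^2 - d$ dimensions, which proves (2). A subspace that contains a generic tangent space of $V_T$ contains $U_T$, and so has dimension at least $N$. Hence each further tangent space increases the dimension until it reaches $N$. Under the hypothesis of (3) there are at least $d^2 + d$ further spaces, and the result follows.
\end{proof}

\subsection{Pencils of Limit Tangent Spaces}

\begin{lemma}\label{lem:pencil}
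For each tree $T$ there are subspaces $D \subseteq P \subseteq U_T$ of dimensions $d-1$ and $d+1$ with the following properties.
\begin{enumerate}
\item Every $d$-dimensional space between $D$ and $P$ is a limit tangent space of $V_T$.
\item Every nonzero element of $P$ is nonzero at more than $3d^4$ points of $A_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{i,j\}$ be a cherry. Let $e_0$ be the third edge at its vertex, and let $e'$ and $e''$ be the other two edges at the opposite end of $e_0$. Thus $g_{e_0} = g_i + g_j$ and $g_{e''} = g_{e'} + g_i + g_j$. We call the level sets of $([g_i],[g_j])$ \emph{cells}. Let $\alpha$ be the nonzero label for CFN, and let $\alpha = [h_2]$ for the other models. Let $C_1$ and $C_2$ be the cells $(\alpha,0)$ and $(0,\alpha)$.

Choose real weights $w_i$ and $w_j$ on the labels, equal to $0$ on the zero label, to $3/2$ on $\alpha$, and otherwise generic subject to the following. For K2P and K3P their values on $[h_1]$ lie in $(1,3/2)$, and for K3P their values on $[h_3]$ lie in $(3/2,2)$. Put $w(g) = w_i([g_i]) + w_j([g_j])$. Then $\{w = 3/2\} = C_1 \cup C_2$, and every other level set of $w$ is a single cell. The functions $t^w$ with $t > 0$ lie in $X_T$. As $t \to 0$, the spaces $t^wL_T$ tend to
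\[
Z = \bigoplus_c Z^c, \qquad Z^c = \{ u \cdot 1_{\{w = c\}} : u \in L_T,\ u = 0 \text{ on } \{w < c\} \}.
\]

We compute $Z^{3/2}$. Restriction to the cell $(0,0)$ maps $L_T$ onto the space for the tree without $i$ and $j$, so its kernel has dimension $4(l-1)$. The kernel therefore consists of the functions
\[
u = \varphi_i([g_i]) + \varphi_j([g_j]) + \varphi_0([g_{e_0}]) + \psi([g_{e'}]) - \psi([g_{e''}]),
\]
where $\varphi_i,\varphi_j,\varphi_0,\psi$ all vanish on the zero label. On the flows with $(g_i,g_j)$ equal to $(h,0)$ or $(0,h)$, the function $u$ is a constant plus $\psi([g_{e'}]) - \psi([g_{e'}+h])$. Here $g_{e'}$ takes every value in $G$, and the difference changes sign when $h$ is added to $g_{e'}$. So the difference is constant only if it is zero.

For CFN and JC, the set $\{w < 3/2\}$ is just the cell $(0,0)$. For K2P and K3P it also contains the cells $([h_1],0)$ and $(0,[h_1])$. Vanishing on these forces $\psi([\,\cdot\,])$ to be invariant under adding $h_1$, and otherwise only constrains $\varphi_i$, $\varphi_j$ and $\varphi_0$ at $[h_1]$. In every model, then, $\psi$ ranges over a one-dimensional space, whose nonzero elements have $\psi(\alpha) \neq 0$. The values $\varphi_i(\alpha)$ and $\varphi_j(\alpha)$ remain free. It follows that
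\[
Z^{3/2} = \langle 1_{C_1},\ 1_{C_2},\ \phi_1 + \phi_2 \rangle, \qquad \phi_a = \big(\psi([g_{e'}]) - \psi([g_{e''}])\big)1_{C_a},
\]
and that $\phi_a$ is not constant on $C_a$.

Let $D = \langle 1_{C_1}, 1_{C_2}\rangle \oplus \bigoplus_{c \neq 3/2} Z^c$ and $P = D \oplus \langle \phi_1,\phi_2\rangle$. Consider the element of $X_T$ that equals $\tau$ where $[g_i] = \alpha$ and equals $1$ elsewhere. It is constant on each cell, so it preserves $D$ and carries $Z$ to $D + \langle \tau\phi_1 + \phi_2\rangle$. These spaces are dense in the pencil between $D$ and $P$, which proves (1).

For (2), take a nonzero element of $P$ and a flow $g$ at which it is nonzero. On the cell of $g$ it agrees with some $u \in L_T$. Choose $2m$ leaves other than $i$ and $j$, where $m = \lfloor n/2\rfloor - 1$. The edges with an odd number of chosen leaves on each side form $m$ disjoint paths, which join these leaves in pairs. For each path, choose an element of $G$ whose addition to $g$ at both ends of the path changes the label at one end. Performing any subset of these $m$ changes gives $2^m$ flows in the same cell, with distinct labelings. Each edge is affected by at most one change, so $u$ is a nonzero affine function on this cube $\{0,1\}^m$. It is therefore nonzero at $2^{m-1}$ or more points, and \eqref{eq:big} gives the result.
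\end{proof}

\subsection{Identifiability up to the Parameter Count}

\begin{thm}\label{thm:main}
Consider the CFN, JC, K2P, or K3P model on $n \geq n_0$ leaves.
\begin{enumerate}
\item If $rd < N$, then all parameters of $r$-tree mixtures are generically identifiable, and $\dim V_\bT = rd$ for every list $\bT$ of $r$ trees.
\item If $rd \geq N$, then $\dim V_\bT \geq N$ for every list $\bT$ of $r$ trees.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) we will construct a certificate. A certificate for a list restricts to one for any initial part of it, so we may append trees until $r$ is as large as possible. For (2) we may delete trees until $r$ is as small as possible. In both cases $c = N - rd$ then satisfies $|c| \leq d$.

Put $L = L_{T_1}$ and $s = 2d^3$. By \eqref{eq:big} we have $r > s+1$. For $j \in [s]$, let $D_j \subseteq P_j$ be the pair from Lemma \ref{lem:pencil} for the tree $T_{j+1}$, multiplied by a generic element of $X_{T_{j+1}}$. The spaces between $D_j$ and $P_j$ are still limit tangent spaces. Since $d^2 + s(d+1) \leq 3d^4$, Lemmas \ref{lem:degen} and \ref{lem:pencil}(2) show, one summand at a time, that
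\[
L^2 + P_1 + \cdots + P_s
\]
is a direct sum. Let $R$ be the sum of generic tangent spaces for the remaining $r-1-s$ trees. We choose these so that Proposition \ref{prop:near} holds for each of the finitely many spaces $E$ used below. Put
\[
H_0 = L + D_1 + \cdots + D_s + R .
\]

First take $E = L^2 + \sum_j D_j$. Here $\nu \leq d^2 + rd - s \leq N - d^2$, so $E + R$ is direct, as is the sum defining $R$. Hence
\begin{equation}\label{eq:H0}
\dim H_0 = N - c - s \quad \text{and} \quad H_0 \cap L^2 = L .
\end{equation}

Let $W_j$ be the image of $P_j$ in $W = \cc^A/H_0$, so that $\dim W_j \leq 2$. With $\rho$ as in Theorem \ref{thm:matroid}, we claim that every nonempty $I \subseteq [s]$ satisfies
\begin{equation}\label{eq:rho}
\rho(I) \geq \min(|I| + 1,\ s + c).
\end{equation}
To see this, take $E = L + \sum_{j \in [s]} D_j + \sum_{j \in I} P_j$. Then $\nu = N - c - s + 2|I|$ and $\rho(I) = \dim(E+R) - (N-c-s)$. If $2|I| \geq s + c + d^3$, then Proposition \ref{prop:near}(3) gives $\rho(I) \geq s + c$. Otherwise $|I| < (3d^3 + d)/2$, and Proposition \ref{prop:near}(2) gives
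\[
\rho(I) \geq \min(2|I|,\ 2d^3 - d^2 - 2d) \geq |I| + 1 .
\]
This proves the claim.

Suppose that $rd < N$, so $c \geq 1$. Then $\rho(I) \geq |I|+1$ for all nonempty $I$, and in particular each $W_j$ has dimension two. Let $f$ be a generic linear form on $W$. By Theorem \ref{thm:matroid}(2), there are $z_j \in P_j$ with $f(z_j) = 0$ that are linearly independent modulo $H_0$. Each $D_j + \langle z_j\rangle$ is a limit tangent space of $V_{T_{j+1}}$. Together with $L$ and $R$, these spaces span
\[
H = H_0 + \langle z_1,\ldots,z_s\rangle,
\]
which has dimension $rd$ and on which $f$ vanishes. By \eqref{eq:H0}, the space $L^2/L$ embeds in $W$, so $f$ restricts to a generic form on $L^2/L$. If $u \in L$ and $uL \subseteq H$, then $f(uL) = 0$, and $u$ is constant by Lemma \ref{lem:hess}. We have a certificate, and (1) follows from Proposition \ref{prop:cert}.

Suppose that $rd \geq N$, so $c \leq 0$. By \eqref{eq:rho}, Theorem \ref{thm:matroid}(1) applies to $W_1,\ldots,W_{s+c}$. It gives $z_j \in P_j$, for $j \leq s+c$, that are independent modulo $H_0$. For the other $j$ take any $z_j \in P_j \setminus D_j$. The resulting limit tangent spaces, together with $L$ and $R$, span at least $\dim H_0 + s + c = N$ dimensions. By semicontinuity so do generic tangent spaces, which proves (2).
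\end{proof}

\begin{cor}\label{cor:iff}
For the CFN and K3P models on $n \geq 80$ leaves, every join of $r$ tree varieties has dimension $\min(rd,N)$, and the following are equivalent:
\begin{enumerate}
\item the tree parameters of $r$-tree mixtures are generically identifiable;
\item all parameters of $r$-tree mixtures are generically identifiable;
\item $rd < N$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, (3) implies (2), and (2) implies (1). In these models $\dim \cc^A = N$. So if $rd \geq N$, then every join equals $\cc^A$ and (1) fails.
\end{proof}

\begin{cor}\label{cor:JC}
For the JC and K2P models on $n \geq 25000$ leaves, all parameters of $r$-tree mixtures are generically identifiable if $rd < N$, and this fails if $rd > N$. The tree parameters are not generically identifiable if $(r-1)d \geq N$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:main}(1). The join of $r$ copies of $V_T$ lies in $U_T$, so if $rd > N$ its generic point has infinitely many decompositions. If $(r-1)d \geq N$, then $r-1$ copies already fill $U_T$ by Theorem \ref{thm:main}(2). Hence $V_{(T,\ldots,T,T)} = U_T \subseteq V_{(T,\ldots,T,S)}$ for every tree $S$.
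\end{proof}

\begin{rmk}
Two questions remain. For JC and K2P, we have not decided whether the tree parameters are identifiable at the single value $r = \lceil N/d \rceil$. When $d$ divides $N$, the identifiability of all parameters is also undecided at this value. Second, we have not optimized $n_0$, and for $n < n_0$ we only have Theorem \ref{thm:all} and Corollary \ref{cor:proj}. In particular, our results do not replace the computations for small trees in \cite{APRS,LS,HS}. For $r = 2$, however, the inequality $rd < N$ reads $n \geq 6$ for CFN and $n \geq 4$ for K3P. These are precisely the ranges found in \cite{HS}, which suggests that Corollary \ref{cor:iff} holds for much smaller $n$.
\end{rmk}

\end{document}
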